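\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of non-$\forall$-homogeneity in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short, self-contained proof of the theorem of Kharlampovich and Natoli that a free group of rank at least 3 is not $\forall$-homogeneous. An explicit substitution shows that $xyxy^{-1}z^3$ satisfies the same universal formulas as a basis element, and a homomorphism to $S_3$ shows that it belongs to no basis. The argument is the same in every rank, finite or infinite.
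\end{abstract}

\maketitle

\section{Introduction}

Nies \cite{Nie} proved that in the free group of rank 2, the universal formulas satisfied by a tuple determine its automorphic orbit. A group with this property is called $\forall$-homogeneous. In higher finite rank, Perin and Sklinos \cite{PS} and Ould Houcine \cite{Oul} proved that the orbit is determined by the set of all first-order formulas that the tuple satisfies. Kharlampovich and Natoli \cite[Theorem~3.3]{KN} then showed that universal formulas are not enough when the rank is finite and at least 3, or countably infinite.

Their proof, the only one we are aware of, builds a free group of rank 4 as an amalgam inside an extension of a centralizer. It computes universal types using the description of existentially closed subgroups of limit groups in \cite{KMS} and the theorem that non-abelian free factors are elementary subgroups \cite{KM,Sel}, which also gives the case of rank 3. Higher finite ranks are reached through a criterion from \cite{Oul} and Bass--Serre theory, and countable rank through elementary chains and the homogeneity theorem quoted above.

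In this paper we prove their theorem (Theorem~\ref{main}) without any of these tools. We use only reduced words, the universal property of a basis, and the symmetric group $S_3$. One counterexample (Example~\ref{example}) serves in all ranks at least 3, including uncountable ones.

Kharlampovich and Natoli had the idea of finding a non-primitive element with the universal type of a primitive one, and up to a change of basis our element belongs to the family they construct. Our contribution is the verification. We choose endomorphisms in which only a single letter is raised to a large power, so that cancellation can be ruled out by adding exponents. Remark~\ref{compare} compares the two constructions.

\section{Preliminaries}

All formulas are in the language of groups and have no parameters. An element of a free group is \emph{primitive} if it belongs to some basis.

\begin{definition}
    A formula is \emph{universal} if it has the form $\forall\bar v\,\theta(\bar u,\bar v)$ with $\theta$ quantifier-free. For a finite tuple $\bar a$ in a group $G$, the \emph{$\forall$-type} $\tp^G_\forall(\bar a)$ is the set of universal formulas that $\bar a$ satisfies in $G$. The group $G$ is \emph{$\forall$-homogeneous} if any two tuples of equal length and equal $\forall$-type lie in one orbit of $\mathrm{Aut}(G)$.
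\end{definition}

We compare $\forall$-types by the following standard argument (see, for example, \cite[Section~4]{Oul}).

\begin{lemma}\label{transfer}
    Let $g,h$ be elements of a group $G$. Suppose that for every finite set $S\subseteq G\setminus\set{1}$ there is an endomorphism $f$ of $G$ with $f(g)=h$ and $1\notin f(S)$. Then $\tp^G_\forall(h)\subseteq\tp^G_\forall(g)$.
\end{lemma}

\begin{proof}
    Suppose a universal formula $\forall\bar v\,\theta(u,\bar v)$ fails at $g$, say $G\models\neg\theta(g,\bar c)$. Write $\theta$ as a boolean combination of finitely many equations $t_i(u,\bar v)=1$. Let $S$ consist of the non-trivial elements among the $t_i(g,\bar c)$, and choose $f$ for this $S$. Then $t_i(h,f(\bar c))=f(t_i(g,\bar c))$ is trivial exactly when $t_i(g,\bar c)$ is. So $G\models\neg\theta(h,f(\bar c))$, and the formula fails at $h$.
\end{proof}

\section{Counterexample}

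Let $F$ be a free group with a basis $X$, of any cardinality, that contains three distinct letters $x,y,z$. When we define an endomorphism of $F$, the letters of $X$ whose images are not given are fixed.

\begin{example}\label{example}
    Let
    $$
    w=xyxy^{-1}z^3
    \qquad\text{and}\qquad
    p=(xz^4)^2z.
    $$
    Replacing $x$ by $xz^4$ and then $z$ by $(xz^4)^2z$ turns $X$ into another basis, so some automorphism of $F$ sends $z$ to $p$. For $k\ge1$, define an endomorphism $f_k$ of $F$ by
    $$
    y\mapsto z^4x^k,\qquad z\mapsto z^3.
    $$
    Then for every $k$ we have
    $$
    f_k(w)=x\cdot z^4x^k\cdot x\cdot x^{-k}z^{-4}\cdot z^9=xz^4xz^5=p.
    $$
\end{example}

Two lemmas will show that $w$ and $z$ have the same $\forall$-type but lie in different orbits.

\begin{lemma}\label{blocks}
    If $g$ is a non-empty reduced word of length at most $k$, then $f_k(g)\ne1$.
\end{lemma}

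\begin{proof}
    Replace each letter of $g$ by its image, without cancelling. Cut the resulting word into \emph{blocks}, that is, maximal subwords involving only one letter of $X$ and its inverse. Adjacent blocks involve different letters, so it suffices to show that every block has non-zero exponent sum.

    There are no $y$-blocks, and a block in a letter other than $x,y,z$ is copied from $g$, hence is a non-zero power of that letter. Since $y$ becomes $z^4x^k$ and $y^{-1}$ becomes $x^{-k}z^{-4}$, each remaining block comes from a non-empty subword of $g$ as follows, where $j\in\Z$ and $\eps,\delta\in\set{0,1}$:
    $$
    \begin{array}{c|c|c}
        &\text{subword of $g$}&\text{exponent sum of the block}\\ \hline
        \rule{0pt}{2.8ex}\text{$x$-block}&y^{\eps}x^jy^{-\delta}&j+k(\eps-\delta)\\
        \text{$z$-block}&y^{-\eps}z^jy^{\delta}&3j-4(\eps-\delta)
    \end{array}
    $$
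    If $\eps=\delta$, the sum is $j$ or $3j$, and $j\ne0$ because the subword is non-empty and reduced. If $\eps\ne\delta$, the sum is $j\pm k$ or $3j\pm4$. The first is non-zero because the subword has length $|j|+1\le k$, and the second because $3$ does not divide $4$.
\end{proof}

The second lemma is a variant of the familiar test that a primitive word takes all values in a finite group equally often (see, for example, \cite{PP}). We argue directly, so that the rank plays no role.

\begin{lemma}\label{nonprimitive}
    The element $w$ is not primitive in $F$.
\end{lemma}

\begin{proof}
    Let $\sigma:F\to\set{\pm1}$ be the homomorphism sending $y$ to $-1$ and the rest of $X$ to $1$. Note that $\sigma(w)=1$. Suppose $w$ belongs to a basis $B$. Define a homomorphism $\rho:F\to S_3$ by sending $w$ to a 3-cycle and every other $b\in B$ to a permutation of sign $\sigma(b)$. Then $\sgn\circ\rho=\sigma$, since the two agree on $B$. So $\rho(x)$ and $\rho(z)$ lie in the cyclic group $A_3$ of order 3, while $\rho(y)$ is a transposition. Conjugation by a transposition inverts every element of $A_3$, and therefore
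    $$
    \rho(w)=\rho(x)\,\rho(x)^{-1}\rho(z)^3=1.
    $$
    This contradicts the choice of $\rho(w)$.
\end{proof}

\begin{theorem}\label{main}
    No free group of rank at least 3, finite or infinite, is $\forall$-homogeneous.
\end{theorem}

\begin{proof}
    Let $F,w,p$ be as above. We claim that
    $$
    \tp^F_\forall(z)=\tp^F_\forall(p)\subseteq\tp^F_\forall(w)\subseteq\tp^F_\forall(z).
    $$
    The equality holds because an automorphism sends $z$ to $p$. The first inclusion follows from Lemma~\ref{transfer}: we have $f_k(w)=p$, and given a finite set $S\subseteq F\setminus\set{1}$, Lemma~\ref{blocks} shows that $1\notin f_k(S)$ for large $k$. For the second inclusion, apply the automorphism $z\mapsto xyxy^{-1}z$ and then the endomorphism $z\mapsto z^3$, which takes non-empty reduced words to non-empty reduced words. The composite is injective and sends $z$ to $w$, so Lemma~\ref{transfer} applies again.

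    Thus $z$ and $w$ have the same $\forall$-type. By Lemma~\ref{nonprimitive}, no automorphism of $F$ sends $z$ to $w$.
\end{proof}

As in \cite{KN}, there is a consequence for quantifier elimination. Unlike the theorem, it relies on outside results.

\begin{corollary}
    \cite[Corollary~3.4]{KN}
    Modulo the theory of a non-abelian free group, some formula is not equivalent to any boolean combination of universal formulas.
\end{corollary}

\begin{proof}
    All non-abelian free groups have the same theory \cite{KM,Sel}, so take $F$ of rank 3. Elements of $F$ that satisfy the same formulas lie in the same orbit \cite{PS,Oul}. Hence some formula distinguishes $w$ from $z$, while no boolean combination of universal formulas does.
\end{proof}

\begin{remark}\label{compare}
    For the parameters $n=1$ and $m=2$, the non-primitive element of \cite[Example~3.1]{KN} can be written as $h^3c^{-2}d^{-2}$, where $h,c,d$ is a basis of the group called $M_3$ there. Since $w=(xy)^2y^{-2}z^3$, the isomorphism given by $xy\mapsto c^{-1}$, $y\mapsto d$, $z\mapsto h$ carries $w$ to a conjugate of that element.

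    The advantage of our basis is that $w$ is fixed by the automorphism $\tau:y\mapsto yx$. The map $f_k$ is $\tau^k$ followed by the endomorphism $y\mapsto z^4$, $z\mapsto z^3$. Twisting a homomorphism by large powers in order to keep given elements non-trivial goes back to Baumslag \cite{Bau}, and it underlies the use of extensions of centralizers in \cite{KN}. There the centralizer being extended is that of a word $x^2(bx^{2n})^m$. Here its place is taken by the letter $x$, which is why the count in Lemma~\ref{blocks} is enough.
\end{remark}

\end{document}
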